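# $m$ Code Trees Suffice for Redundancy $1/m$

Claude

*Autonomous unpublished manuscript*

## Abstract

Binary AIFV-$m$ codes were designed to match, using only $m$ code trees, the worst-case redundancy $1/m$ of Huffman coding on blocks of length $m$. They do so for $m\le5$, but the conjecture that they always do has a counterexample. This leaves open whether any code with $m$ trees can give that guarantee.

We show that the answer is yes. For every $m$, every memoryless source on any finite alphabet has a lossless code with $m$ code tables and redundancy less than $1/m$. No smaller constant is possible.

The paper has two parts. The first obtains the code from a fixed point of Huffman's algorithm, and then constructs a code with the same guarantee in strongly polynomial time, polynomial in both $m$ and the alphabet size. These codes are decoded backwards, like asymmetric numeral systems. The second part shows that, for all sufficiently large $m$, the bound $1/m$ is also attained by codes that are decoded forwards with finite delay, like AIFV codes.

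## 1 Introduction

Consider a memoryless source with $n$ symbols and entropy $H$. An *$m$-table code* consists of $m$ code tables, or code trees. The current table gives each symbol a binary codeword and names the table to be used next. The tables are therefore the states of a Markov chain with rewards. The *cost* of the code is its average number of bits per symbol, and its *redundancy* is its cost minus $H$. The problem is to find the smallest redundancy that $m$ tables can guarantee for every source.

For $m=1$ the answer is $1$, attained by Huffman codes. Huffman coding on blocks of length $m$ guarantees $1/m$, but it stores $n^m$ codewords. An $m$-table code stores only $mn$.

This gap is the reason for studying AIFV-$m$ codes [1, 2]. Hu, Yamamoto and Honda [2] showed that their worst-case redundancy is $1/m$ for $m\le4$ and conjectured the same for all $m$. The case $m=5$ followed in [3]. Golin and Patupat [4] showed, using the Markov-chain polytope, that a cheapest AIFV-$m$ code can be found in weakly polynomial time for fixed $m$. However, Nakamura, Ueda, Iwata and Yamamoto [5] reported a counterexample to the conjecture at $m=12$. So even the cheapest AIFV-$m$ code need not give the intended guarantee.

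Two broader families of multi-table codes have been studied. The first consists of all codes with finite decoding delay [6, 7]. The second consists of Duda's tabled asymmetric numeral systems (tANS) [8] and their generalization, the asymmetric encoding-decoding schemes (AEDS) of Yamamoto and Iwata [9]. A tANS needs $m\ge n$ states, and its redundancy bounds grow with $n$ [10]. It is shown in [9] that, for a given source, the redundancy of the best AEDS is $O(1/m)$ as $m\to\infty$. That paper also gives an AEDS whose redundancy tends to $1/m$ as the source becomes deterministic. As far as we know, the guarantee $1/m$ for all sources had not been established in any family for any $m>5$.

We prove it for every $m$, together with a matching lower bound for all lossless $m$-table codes. The idea is to choose the stationary distribution $\pi$ first and the chain second. Run Huffman's algorithm on the $mn$ weights $\pi_xp_s$ and stop when $m$ trees remain. By Brouwer's theorem, there is a $\pi$ for which the root weights are again $\pi$. The forest is then a code. Its redundancy is less than the weight of its lightest root, which is at most $1/m$.

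The last step uses Gallager's telescoping argument for Huffman trees [11]. Rebuilding a code from its stationary distribution also has precedents. Dubé and Yokoo [12] re-sort the states of a tANS in this way, and [9, Remark 2] re-optimizes each tree of an AEDS separately.

The rest of the paper is in two parts. Part 1, Sections 2–5, treats every $m$. Section 2 gives the definitions, Section 3 states the results, Section 4 gives the algorithm and Section 5 supplies the deferred proofs.

Part 2, Sections 6–8, treats finite delay and needs a different construction. Section 6 reduces the problem to packing intervals. Section 7 builds the packings, and Section 8 proves the technical lemma that keeps the number of tables small. Section 9 lists open problems.

We note two limitations. Our codes are optimal in the worst case over sources, and need not be the cheapest for a given source. Also, the finite-delay theorem requires $m$ to exceed an absolute constant, and its delay depends on the source. Unlike the delay of an AIFV-$m$ code, it is not bounded by $m$ bits.

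## 2 Codes and Huffman Forests

### 2.1 Codes as Markov chains

The source alphabet $\Sigma$ has $n\ge2$ symbols, with probabilities $p_s>0$. The probability of a word $w$ is $P(w)$. Throughout, $a$ is a most probable symbol and
$$\varepsilon=1-p_a .$$
We write $\log$ for $\log_2$, $H(\cdot)$ for entropy, $H=H(p)$, and $h$ for the binary entropy function. By concavity, $h(t)\ge2t$ for $0\le t\le\frac12$. All norms are $\ell_1$ norms.

**Definition 1.** An *$m$-table code* has at most $m$ tables, one of which is the start table. Table $x$ assigns to each $s\in\Sigma$ a possibly empty codeword $f_x(s)\in\{0,1\}^*$ and a next table $\nu_x(s)$. For a word $w$, let $f_x(w)$ be the output and $\nu_x(w)$ the final table when $w$ is encoded starting from $x$.

The *cost* is the limit, as $N\to\infty$, of $1/N$ times the expected output length on $N$ source symbols. The *redundancy* is the cost minus $H$.

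The tables form a Markov chain with rewards $\ell_x=\sum_sp_s|f_x(s)|$. If $\mu$ is any stationary distribution, then $\mu\cdot\ell$ is the $\mu$-average of the costs obtained from the different start tables. So some start table gives cost at most $\mu\cdot\ell$.

### 2.2 Decodability

**Definition 2.** A code

- (a) is *lossless* if, for all $x$ and $N$, the map $w\mapsto(f_x(w),\nu_x(w))$ is injective on $\Sigma^N$;
- (b) is *backward instantaneous* if $f_x(s)$ is not a suffix of $f_{x'}(s')$ whenever $(x,s)\ne(x',s')$ and $\nu_x(s)=\nu_{x'}(s')$;
- (c) has *finite delay* if there is a $d$ such that $f_x(w)$ is not a prefix of $f_x(w')$ for any table $x$ and any $w,w'\in\Sigma^d$ with different first symbols.

*Comments.*

(i) Condition (a) is the usual requirement on a finite-state encoder [13]. A message of known length can be recovered once $\lceil\log m\rceil$ bits naming the final table are appended.

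(ii) The codes in (b) are the AEDS of [9], written in mirror image. They are lossless, since the decoder can undo one transition at a time, starting from the end.

(iii) The codes in (c) are decoded forwards with bounded lookahead, and they include the AIFV-$m$ codes. They too are lossless. If two words violated (a), appending the same $d$ symbols to both would violate (c) at their first difference.

### 2.3 Huffman forests

**Definition 3.** Let $w$ be a probability vector with more than $m$ entries, zeros allowed. Repeatedly merge two lightest items, as in Huffman's algorithm, until $m$ remain. The result is a *Huffman forest* of $m$ binary trees. Let $\Phi(w)$ be its vector of root weights, in nonincreasing order.

The vector $\Phi(w)$ does not depend on how ties are broken. The two edges below each non-leaf node are labelled $0$ and $1$.

### 2.4 Run-length codes

For very biased sources we use a version of run-length coding [14]. Fix $R\ge1$ and parse the input into the phrases
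$$a^R\qquad\text{and}\qquad a^is\quad(0\le i<R,\ s\ne a).\tag{1}$$
Phrases of the second kind have total probability $t=1-(1-\varepsilon)^R$. The expected phrase length is $\sum_{i<R}(1-\varepsilon)^i=t/\varepsilon$.

Encode $a^R$ by $0$. Encode every other phrase by $1$ followed by its Huffman codeword for the conditional distribution. This uses $R$ tables, which count the current run, and it has finite delay. Reversing the codewords makes it backward instantaneous instead. If $\rho\le1$ is the redundancy of the Huffman code, the redundancy per source symbol is
$$\frac{\varepsilon}{t}\bigl(1-h(t)+t\rho\bigr).\tag{2}$$

**Lemma 1.** If $(1-\varepsilon)^m\ge\frac12$, the run-length code with $R=m$ has redundancy less than $1/m$.

*Proof.* Here $t\le\frac12$, so (2) is at most $\varepsilon(1-t)/t$. Also $t/\varepsilon=\sum_{i<m}(1-\varepsilon)^i>m(1-t)$. ∎

## 3 The Main Results

We start with two lemmas, whose proofs are deferred to Section 5.

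**Lemma 2 (Huffman forests).** Suppose the Huffman forest of $w$ is built by $r$ merges, the $i$-th of which joins weights $b_i\le c_i$. Let $d_j$ be the depth of leaf $j$.

- (a) $b_1\le c_1\le b_2\le\dots\le b_r\le c_r\le\min\Phi(w)\le1/m$. In particular, every non-leaf node has weight at most $2\min\Phi(w)$.
- (b) $\sum_jw_jd_j\le H(w)-H(\Phi(w))+c_r-b_1$.
- (c) $\|\Phi(w)-\Phi(w')\|\le\|w-w'\|$ for every probability vector $w'$ of the same length.

**Lemma 3 (Lower bound).** Every lossless $m$-table code has cost at least $(1-\varepsilon)^m/m$.

Together they determine the worst-case redundancy.

**Theorem 1.** For every $m\ge1$, every source has a backward instantaneous $m$-table code with redundancy less than $1/m$. For every alphabet size $n\ge2$,
$$\sup_p\ \inf_{\text{lossless $m$-table codes}}\ \text{redundancy}\ =\ \frac1m .$$

*Proof.* For a probability vector $\pi$ of length $m$, let $\pi\otimes p$ have entries $\pi_xp_s$. By Lemma 2(c), the map $\pi\mapsto\Phi(\pi\otimes p)$ is a continuous map from the simplex to itself. By Brouwer's theorem it has a fixed point,
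$$\Phi(\pi\otimes p)=\pi .$$

Take the Huffman forest of $\pi\otimes p$. Its leaves are the pairs $(x,s)$, and its root $y$ has weight $\pi_y$. A heaviest root is not a leaf, since $\pi_xp_s<\max\pi$. So Lemma 2(a) gives $\max\pi\le2\min\pi$. Hence every $\pi_x$ is positive, and $b_1>0$.

Let $\nu_x(s)$ be the root above leaf $(x,s)$. Let $f_x(s)$ be the edge labels read from that leaf up to that root. This code is backward instantaneous. Its chain has $\pi$ as a stationary distribution, because the leaves below root $y$ have total weight $\pi_y$. By Lemma 2(a) and (b),
$$\pi\cdot\ell\ \le\ H(\pi\otimes p)-H(\pi)+c_r-b_1\ <\ H+\frac1m .$$
Choosing the best start table proves the first statement.

For the second, fix $n$ and let $\varepsilon\to0$. Then $H\to0$, while the bound of Lemma 3 tends to $1/m$. ∎

**Example.** Let $m=2$ and $(p_a,p_b)=(\frac34,\frac14)$. For $\pi=(\frac47,\frac37)$ the leaf weights are $12,9,4,3$, in units of $\frac1{28}$. The merges $3+4$ and $7+9$ leave roots of weights $16$ and $12$, so $\pi$ is a fixed point. The code is:

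| table | symbol $a$ | symbol $b$ |
|---|---|---|
| 0 | empty word, go to 1 | 01, go to 0 |
| 1 | 0, go to 0 | 11, go to 0 |

Its cost is $23/28\approx0.821$, against $H\approx0.811$ and a Huffman cost of $1$.

The decoder of these codes does not have to wait for the end of the message. The following is also proved in Section 5.

**Corollary 1 (Online decoding).** The edge labels in Theorem 1 can be chosen with the following property. There are constants $C$ and $\lambda<1$, depending on the source and the code, such that for all $i,j$ the first $i$ symbols can be recovered from the output for the first $i+j$ symbols, except with probability at most $C\lambda^j$.

Brouwer's theorem does not by itself give an efficient construction. Section 4 provides one.

**Theorem 2.** Given $m$ and a rational $p$, a backward instantaneous $m$-table code with redundancy less than $1/m$ can be constructed using $O(n\log n)+m^{O(1)}$ arithmetic operations. The codewords are represented as paths in trees. All numbers used have size polynomial in $m$ and the size of $p$.

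Finally, Part 2 replaces the probabilistic delay bound of Corollary 1 by a deterministic one.

**Theorem 3.** There are absolute constants $\theta_0$ and $m_0$ such that the following hold.

- (a) If $\varepsilon m\ge\theta_0$, there is a finite-delay $m$-table code with redundancy at most $(\varepsilon m)^{-1/10}/m$.
- (b) If $m\ge m_0$, every source has a finite-delay $m$-table code with redundancy less than $1/m$.

By (b) and Lemma 3, the worst-case redundancy of finite-delay $m$-table codes is exactly $1/m$ for all $m\ge m_0$. By (a), it falls to $O(m^{-11/10})$, uniformly in $n$, when the largest probability is bounded away from $1$.

## 4 Algorithmic Implications

This section proves Theorem 2. Adding one extra leaf of fixed weight turns the map of Theorem 1 into a contraction, so an approximate fixed point is easy to find. The difficulty is that, in a slowly mixing chain, an approximately stationary vector can be far from every stationary one. Grouping the rare symbols first prevents this.

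### 4.1 The algorithm

Set $\alpha=(10m)^{-3}$, $\beta=\alpha^5$ and $\xi=\alpha^8$.

1. If $(1-\varepsilon)^m\ge\frac12$, return the reversed run-length code of Lemma 1. Otherwise $\varepsilon>1/(2m)$.
2. Apply Huffman merges to $p$ for as long as the two lightest items both weigh at most $\alpha$. Call the resulting trees *groups*, and let $\bar p$ be their distribution. At most one group weighs at most $\alpha$. Call it *rare* and let $\delta$ be its weight, with $\delta=0$ if there is none. Let $q$ be the conditional distribution on the other groups, and put $\tau=\max(\delta,\beta)$.
3. Let $\Psi(\pi)=\Phi\bigl((1-\tau)\,\pi\otimes q,\ \tau\bigr)$, where the last entry is the *extra leaf*. Starting from the uniform vector, replace $\pi$ by $\Psi(\pi)$ until $\|\Psi(\pi)-\pi\|\le\xi$.
4. Take the forest that defines $\pi'=\Psi(\pi)$. In table $x$, encode a non-rare group $s$ by the path up from leaf $(x,s)$. Encode the rare group by $\lceil\log m\rceil$ bits naming $x$, followed by the path up from the extra leaf. In both cases the next table is the root reached.
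5. Encode a source symbol by its path up to the root of its group, followed by the codeword of the group. Choose the cheapest start table.

The code is backward instantaneous. By Lemma 2(c), $\Psi$ contracts distances by the factor $1-\tau\le1-\beta$. So Step 3 takes $m^{O(1)}$ iterations, each on at most $m/\alpha+1$ leaves. Each iteration multiplies the common denominator by a fixed integer, so the numbers keep polynomial size. Step 2 takes $O(n\log n)$ operations, and the start table is found by linear algebra. It remains to bound the cost.

### 4.2 Bounding the cost

Let $Q_u$ and $\ell^u$ be the transition matrix and rewards of the code of Step 4 when the rare group has probability $u$ and the others have probabilities $(1-u)q$. The actual chain is $Q_\delta$, while $\pi'=\pi Q_\tau$. All codewords of Step 4 have length at most $\alpha^{-2}$.

Every group weighs at most $\max(1-\varepsilon,2\alpha)\le1-1/(2m)$. Since $\delta\le\alpha$, it follows that
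$$\max q\le1-\frac1{3m}.\tag{3}$$

**Lemma 4.**

- (a) All entries of $\pi$ and $\pi'$ are at least $1/(3m)$.
- (b) The last merge in the forest of Step 4 has $c_r\le1/m-1/(4m^2)$.
- (c) Every stationary distribution $\mu$ of $Q_\delta$ satisfies $\|\mu-\pi\|\le\alpha^3$.

*Proof.* (a) By (3), $\max\pi'\ge\max\pi-\xi>\max\pi\cdot\max q$. Also $\max\pi'\ge1/m>\tau$. So a heaviest root is not a leaf, and Lemma 2(a) gives $\min\pi'\ge1/(2m)$. Finally, $\|\pi-\pi'\|\le\xi$.

(b) Just before the last merge there is one item of weight $b_r$, and there are $m$ others of weight at least $c_r$. So $c_r\le(1-b_r)/m$. If (b) fails, then $b_r<1/(4m)$ and $c_r>3/(4m)$.

Every item formed by an earlier merge weighs at most $2b_r<c_r$, and $\tau<c_r$. So the $m$ heavier items are leaves of the form $(x,s)$. If some $x$ does not occur among them, the lightest item contains the extra leaf and all leaves $(x,\cdot)$, giving $b_r\ge\pi_x\ge1/(3m)$. Otherwise each $x$ occurs exactly once. Then $1-b_r\le\max q$, and again $b_r\ge1/(3m)$. Both cases contradict $b_r<1/(4m)$.

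(c) If $\delta\ge\beta$, then $\tau=\delta$. The rare group sends all tables to the same table, so
$$\|\mu-\pi\|\le\|(\mu-\pi)Q_\delta\|+\xi\le(1-\delta)\|\mu-\pi\|+\xi .$$
This gives $\|\mu-\pi\|\le\xi/\beta=\alpha^3$.

Now let $\delta<\beta=\tau$. Then $\|\pi Q_\delta-\pi\|\le\xi+2\beta\le3\beta$. Call $\pi_xQ_\delta(x,y)$ the *flow* from $x$ to $y$.

Let $A$ be a nonempty set of tables that omits the root above the extra leaf. Some non-rare transition enters $A$ from outside. Otherwise we would have $\pi'(A)\le(1-\beta)\pi(A)$, and so $\xi\ge\beta/(3m)$, which is false. Hence every cut carries flow at least $\alpha/(3m)$ in one of its two directions.

The ratios $\mu_x/\pi_x$ lie in $[0,3m]$. Let $z>z'$ be two consecutive values among them, and let $F^+$ and $F^-$ be the flows out of and into $\{x:\mu_x/\pi_x\ge z\}$. Since $\mu$ is stationary, $zF^+\le z'F^-$. So $F^-\ge F^+$, which forces $F^-\ge\alpha/(3m)$. Moreover,
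$$(z-z')F^-\le z(F^--F^+)\le9m\beta .$$
Thus $z-z'\le27m^2\beta/\alpha$, and all the ratios lie in an interval of length $27m^3\beta/\alpha\le\alpha^3$. Their $\pi$-average is $1$, so $\|\mu-\pi\|\le\alpha^3$. ∎

*Proof of Theorem 2.* By Lemma 2(b), applied with the groups as roots, the paths inside the groups cost at most $H-H(\bar p)+\alpha$ per symbol. By Lemma 4(c) and $\tau-\delta\le\beta$, the group codewords cost at most
$$\mu\cdot\ell^\delta\le\pi\cdot\ell^\tau+(\alpha^3+\beta)\alpha^{-2}\le\pi\cdot\ell^\tau+2\alpha .$$
By Lemma 2(b) again,
$$\pi\cdot\ell^\tau\le h(\tau)+(1-\tau)H(q)+H(\pi)-H(\pi')+c_r+\tau\lceil\log m\rceil .$$
Here $(1-\tau)H(q)\le H(\bar p)$. Lemma 4(a) and $\|\pi-\pi'\|\le\xi$ give $H(\pi)-H(\pi')\le\alpha$. Since $\tau\le\alpha$, we have $h(\tau)\le\alpha(2+\log(1/\alpha))\le\alpha(12+3\log m)$. Adding these bounds and using Lemma 4(b), the redundancy is at most
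$$\frac1m-\frac1{4m^2}+\alpha(17+4\log m)<\frac1m .\qquad∎$$

## 5 Proofs of Lemmas 2 and 3 and Corollary 1

### 5.1 Proof of Lemma 2

(a) After merge $i$, every remaining item, including the new one, weighs at least $c_i$.

(b) Merge $i$ adds $b_i+c_i$ to $\sum_jw_jd_j$. It lowers the entropy of the list of weights by
$$(b_i+c_i)\,h\!\left(\frac{b_i}{b_i+c_i}\right)\ge2b_i ,$$
where the left side is read as $0$ if $c_i=0$. Therefore
$$\sum_jw_jd_j-\bigl(H(w)-H(\Phi(w))\bigr)\le\sum_{i=1}^r(c_i-b_i)\le c_r-b_1 .$$
The last inequality uses $c_i\le b_{i+1}$.

(c) The map $\Phi$ is a composition of two kinds of operation: sorting a vector, and replacing its last two entries by their sum. Neither increases the $\ell_1$ distance between two vectors. ∎

### 5.2 Proof of Lemma 3

The cost is an average of the costs of recurrent classes, so consider one such class. From any of its tables, the word $a^m$ visits some table $x$ twice. Thus it traverses a cycle $\nu_x(a^c)=x$ with $c\ge1$.

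This cycle outputs at least one bit. To see this, use recurrence to choose a word $u$ that does not begin with $a$ and has $\nu_x(u)=x$. If $f_x(a^c)$ were empty, the distinct words $a^cu$ and $ua^c$ would have the same length, output and final table, contradicting losslessness.

So each block of $m$ symbols has expected output length at least $P(a^m)=(1-\varepsilon)^m$. ∎

### 5.3 Proof of Corollary 1

We use Trahtman's road coloring theorem, in the periodic form proved in [15]. *Let $G$ be a finite strongly connected directed multigraph with all out-degrees $2$ and period $d$. The two edges leaving each vertex can be labelled $0$ and $1$ so that, for some word $z$, the walks labelled $z$ have only $d$ different endpoints.* Thus $z$ sends each of the $d$ cyclic classes of $G$ to a single vertex.

Since $\pi$ is positive, every table is recurrent. Keep only the class of the start table. In its trees, direct all edges downwards and identify each leaf $(x,s)$ with the root $x$. Weights strictly increase along a chain of such identifications, so each chain ends at a non-leaf node. We obtain a multigraph $G$ on the non-leaf nodes, with out-degrees $2$. It is strongly connected because the class is irreducible. Label it as in the theorem.

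Each output bit moves the encoder backwards along one edge of $G$. So the number of bits output determines the cyclic class of its position. Whenever the reversal of $z$ appears in the output, the decoder therefore learns the position just before that occurrence. From there it can decode backwards to the start.

Every walk in $G$ is traversed backwards on some source word. By irreducibility, there is an $L$ such that, from every table, some word of length $L$ has an output containing the reversal of $z$ preceded by at least one bit. When such a word occurs, all earlier symbols are recovered. In each successive block of $L$ symbols this has conditional probability at least $(\min_sp_s)^L$. ∎

## 6 Finite-Delay Codes from Interval Packings

This second part proves Theorem 3. As in finite-precision arithmetic coding [16], the encoder remembers a subinterval of $[0,1]$. Rounding both endpoints to precision $1/k$ suggests about $k^2$ tables and redundancy about $1/k^2$, which would give only an unspecified constant times $1/m$. We will reach the same precision with far fewer than $k^2$ intervals.

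### 6.1 Interval schemes

For a binary word $u$, let $\varphi_u(x)=0.u+2^{-|u|}x$. A *dyadic interval* is an interval $\varphi_u([0,1])$. A *shape* is a closed interval $X\subseteq[0,1]$ of positive length $|X|$. The intervals $\varphi_u(X)$ are its *copies*.

A *dictionary* is the set of leaves of a finite complete $n$-ary parse tree whose root is not a leaf. Its words are called *phrases*.

**Definition 4.** An *interval scheme* consists of a finite family $\mathcal F$ of shapes and, for each $X\in\mathcal F$, a dictionary and pairwise disjoint intervals $I_w\subseteq X$, one for each phrase $w$. Each $I_w$ must be a copy of a shape in $\mathcal F$. Define
$$\operatorname{loss}(X)=\sum_wP(w)\log\frac{P(w)|X|}{|I_w|},\qquad\operatorname{len}(X)=\sum_wP(w)|w| .$$

**Lemma 5.** An interval scheme gives a finite-delay code with one table for each internal node of each of its parse trees. The redundancy is at most $\rho=\max_X\operatorname{loss}(X)/\operatorname{len}(X)$.

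*Proof.* With current shape $X$, the encoder walks down the parse tree of $X$ without output. On completing a phrase $w$ with $I_w=\varphi_u(X')$, it outputs $u$ and moves to the root for $X'$.

*Delay.* Let $\gamma>0$ be the least distance between two of the intervals assigned within any one shape. All ratios $|I_w|/|X|$ are at most some $\lambda<1$. Suppose the encoder starts from $X$, completes $j$ phrases of which the first is $w$, outputs $u$ and arrives at shape $Y$. Then $\varphi_u(Y)\subseteq I_w$ and $2^{-|u|}|Y|\le\lambda^j$. So for large $j$ the dyadic interval of $u$ meets $I_w$ and is shorter than $\gamma$.

Now take two sufficiently long words with different first symbols, read from the same table. They complete different first phrases $w$ and $w'$. If one output were a prefix of the other, its dyadic interval would meet both $I_w$ and $I_{w'}$, which is impossible.

*Cost.* If $I_w=\varphi_u(X')$, then
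$$|u|=\log\frac1{P(w)}+\log\frac{P(w)|X|}{|I_w|}+\log|X'|-\log|X| .$$
By Wald's identity, the first term has expectation $H\operatorname{len}(X)$. Hence, observed at phrase boundaries,
$$(\text{bits output})-(H+\rho)(\text{symbols read})-\log|\text{current shape}|$$
is a supermartingale. Stop it at the first boundary at or after symbol $N$. The overshoot and the last term are bounded, so the expected output is at most $(H+\rho)N+O(1)$. ∎

### 6.2 Two tools

**Lemma 6.** Let $d_1\ge\dots\ge d_i$ be powers of two. Suppose dyadic intervals of lengths $d_1,\dots,d_{i-1}$ have been placed in a shape $X$ with disjoint interiors. If $d_1+\dots+d_i\le|X|-2d_i$, then one of length $d_i$ can be added.

*Proof.* $X$ contains at least $|X|/d_i-2$ dyadic intervals of length $d_i$. Exactly $(d_1+\dots+d_{i-1})/d_i$ of them are occupied. ∎

The second tool shows that rounding errors have only a second-order effect when no space is wasted. For a probability vector $(q_i)$ with positive entries and positive numbers $r_i$,
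$$\sum_iq_i\ln\frac{q_i}{r_i}=1-\sum_ir_i+\sum_iq_i\,\psi\!\left(\frac{r_i}{q_i}\right),\qquad\psi(x)=x-1-\ln x .\tag{4}$$
Here $\psi(x)=O((x-1)^2)$ for $x\ge\frac14$.

## 7 Using Lemma 5 to Prove Theorem 3

Put $\theta=\varepsilon m$. We treat large and bounded $\theta$ separately. The first case needs the following lemma, whose proof is deferred to Section 8. In it and in Section 7.1, all implied constants are absolute.

**Lemma 7 (Few shapes suffice).** Let $k>1$ be a power of $32$. There is a family $\mathcal U$ of $O(k^{9/5}\log k)$ shapes with the following property. For every finite probability vector $(q_i)$ with positive entries, there are pairwise disjoint closed intervals $I_i\subset(0,1)$ such that

- (a) $\sum_iq_i\log(q_i/|I_i|)=O(k^{-2})$;
- (b) apart from $O(k^{4/5}\log k)$ *exceptional* intervals, each $I_i$ is a copy of a shape in $\mathcal U$.

### 7.1 Large $\theta$: proof of Theorem 3(a)

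We would like to apply Lemma 7 inside every shape and add the exceptional intervals to the family. Each added shape would then create further exceptional intervals. To stop this, we prepare a small stock of packings in advance and fill every shape from that stock.

**The stock.** Let $k>1$ be a power of $32$ and let $J=2\log k$. Partition $[0,1)$ into half-open intervals $B_1,\dots,B_J$, with $|B_j|=2^{-j}$ for $j<J$ and $|B_J|=2^{1-J}$. Write each integer $v\in[k,2k]$, in one fixed way, as a sum of $O(\log k)$ powers of two lying in $[1,k/2]$.

For each pair $(j,v)$, cut $B_j$ into half-open *segments*, one for each summand $d$ of $v$. The segment for $d$ has length $|B_j|d/v$, and we assign it the *size* $d2^{-j}$. There are $O(k\log^2k)$ segments in all. Each has length between $k^{-3}/2$ and $1/4$.

We turn segments into sets of phrases, in the manner of the interval algorithm of Han and Hoshi [17]. Let $T$ be the parse tree whose internal nodes are the words $w$ with $P(w)>k^{-4}$. Its depth is $O(\varepsilon^{-1}\log k)$. Lay out its leaves along $[0,1)$ in lexicographic order, giving leaf $w$ an interval of length $P(w)\le k^{-4}$. A leaf *belongs* to a segment if its left endpoint lies in that segment. The leaves belonging to $\sigma$ have total probability $P_\sigma$, where
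$$\bigl|P_\sigma-|\sigma|\bigr|\le k^{-4},\qquad\text{so}\qquad P_\sigma=|\sigma|\,(1+O(1/k)).\tag{5}$$

Let $W_\sigma$ be the set of highest nodes of $T$ all of whose leaves belong to $\sigma$. Apply Lemma 7 to the vector $(P(w)/P_\sigma)_{w\in W_\sigma}$, obtaining intervals $I^\sigma_w\subset(0,1)$. Let $\mathcal F$ consist of $\mathcal U$ and the exceptional intervals of all segments. Then
$$|\mathcal F|=O(k^{9/5}\log^3k),$$
and every $I_w^\sigma$ is a copy of a shape in $\mathcal F$.

**Filling a shape.** Let $X\in\mathcal F$. Choose a power of two as the unit of length so that $X$ has length $V\in[k,2k)$. Let $v_j$ be $\lfloor V\rfloor$ plus the $j$-th binary digit of the fractional part of $V$. Then
$$k\le v_j\le2k,\qquad|v_j-V|\le1,\qquad\sum_{j\ge1}v_j2^{-j}=V .$$
Select the segments of the pairs $(1,v_1),\dots,(J,v_J)$. There are $O(\log^2k)$ of them, and they partition $[0,1)$.

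For each selected $\sigma$, we place in $X$ a dyadic interval $\varphi_{u(\sigma)}([0,1])$ whose length in units is the size of $\sigma$. To see that these fit with disjoint interiors, write any one of the sizes as $z=k2^{-i}$. Segments with $j\ge i$ have size at most $z/2$. So the sizes that are at least $z$ sum to at most
$$\sum_{j<i}v_j2^{-j}\le V-k2^{1-i}=V-2z .$$
Lemma 6 therefore places them all, in decreasing order of size.

The dictionary of $X$ is the union of the selected sets $W_\sigma$. For $w\in W_\sigma$ set $I_w=\varphi_{u(\sigma)}(I_w^\sigma)$. This defines an interval scheme.

**The number of tables.** An internal node of the parse tree of $X$ is an ancestor of two consecutive leaves of $T$ that belong to different selected segments. There are $O(\log^2k)$ such pairs of leaves, and hence $O(\varepsilon^{-1}\log^3k)$ internal nodes. So the code has at most $C\varepsilon^{-1}k^{9/5}\log^6k$ tables, for an absolute constant $C$.

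**The redundancy.** For a selected $\sigma$, let $r_\sigma$ be its size divided by $V$. By Lemma 7(a),
$$\operatorname{loss}(X)=\sum_\sigma P_\sigma\log\frac{P_\sigma}{r_\sigma}+O(k^{-2}).$$
We have $\sum_\sigma r_\sigma\ge1-2k^{-2}$. For segments with $j<J$, $r_\sigma/|\sigma|=v_j/V$, so (5) gives $r_\sigma/P_\sigma=1+O(1/k)$. The segments with $j=J$ have $r_\sigma/P_\sigma\in[\frac14,1]$ and total probability $O(k^{-2})$. By (4), $\operatorname{loss}(X)=O(k^{-2})$.

Every phrase has probability at most $\frac14+k^{-4}\le\frac12$. In particular this holds for the phrase of the form $a^R$. Since $\operatorname{len}(X)$ is the total probability of the internal nodes,
$$\operatorname{len}(X)\ge\sum_{i<R}(1-\varepsilon)^i\ge\frac1{2\varepsilon}.$$
By Lemma 5, the redundancy is $O(\varepsilon k^{-2})$.

Finally, take the largest $k$ with $Ck^{9/5}\log^6k\le\theta$. The code then has at most $m$ tables. As $\theta\to\infty$ we have $k=\theta^{5/9-o(1)}$, so the redundancy is at most $\theta^{-1/9+o(1)}/m$. This is at most $\theta^{-1/10}/m$ once $\theta$ is at least some absolute constant $\theta_0>10$. ∎

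### 7.2 Bounded $\theta$: proof of Theorem 3(b)

By part (a) we may assume $\theta\le\theta_0$. Then $\varepsilon\le\theta_0/m$ tends to $0$ as $m\to\infty$. Implied constants may now depend on $\theta_0$, but not on the source. By Lemma 1 we may also assume $(1-\varepsilon)^m<\frac12$.

**Case 1: $\theta\le10$.** Use the run-length code with the largest $R$ such that $(1-\varepsilon)^R\ge\frac12$. Then $R<m$ and $t=\frac12-O(\varepsilon)$. Gallager [11] proved that the redundancy of a Huffman code is at most the largest probability plus $0.087$. So $\rho\le\varepsilon/t+0.087$ in (2), and for large $m$ the redundancy is at most
$$\varepsilon\,(0.087+O(\varepsilon))\le\frac{0.87+O(\varepsilon)}m<\frac1m .$$

**Case 2: $10<\theta\le\theta_0$.** Put $k=\lfloor\sqrt{\theta/2.1}\rfloor\ge2$. Take the intervals
$$[\,i/M,\ (i+1)/M\,],\qquad k\le M<2k,\quad0\le i<M,$$
and shrink each about its center by the factor $1-\varepsilon$. Let $\mathcal F$ consist of these and $[0,1]$. Then $|\mathcal F|\le(3k^2-k)/2+1\le3k^2/2$.

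For $X\in\mathcal F$, choose a dyadic interval $D\subseteq X$ with $|X|/4<|D|\le|X|/2$. Let $R$ be the largest integer with $(1-\varepsilon)^R\ge|D|/|X|$, and use the dictionary (1). Its parse tree has $R\le(\ln4)/\varepsilon$ internal nodes. So the total number of tables is at most
$$\frac{3k^2}2\cdot\frac{\ln4}\varepsilon\le\frac{2.1k^2}\varepsilon\le m .$$
With $t=1-(1-\varepsilon)^R$, we have $\operatorname{len}(X)=t/\varepsilon$, $t\ge\frac13$ and $t|X|\le|X|-|D|$.

Give the phrase $a^R$ the interval $D$. This contributes $O(\varepsilon)$ to the loss. Below, $w$ ranges over the other phrases, each of which has probability at most $\varepsilon$.

*Choosing lengths.* Consider the numbers $2^{-e}/M$ with $e\in\mathbb Z$ and $k\le M<2k$. Consecutive ones have ratio at most $1+1/k$. Round $x_w=(1-\sqrt\varepsilon)P(w)|X|$ at random to one of the two such numbers that enclose it, so that the result $Y_w$ has mean $x_w$. Since $\ln Y_w$ lies in an interval of length $1/k$, Hoeffding's lemma gives
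$$\mathbb E\ln(x_w/Y_w)\le\frac1{8k^2}.$$

Now vary the rounding probabilities to minimize $\sum_wP(w)\,\mathbb E\ln(x_w/Y_w)$ while keeping $\sum_w\mathbb EY_w$ fixed. This is a linear program over a cube with one equation. It has an optimum in which at most one $Y_w$ is random. Round that one down. The resulting lengths $y_w\le2\varepsilon|X|$ satisfy
$$\sum_wy_w\le(1-\sqrt\varepsilon)\,t|X|,\qquad\sum_wP(w)\log\frac{P(w)|X|}{y_w}\le\frac t{8k^2\ln2}+O(\sqrt\varepsilon).$$

*Placing the intervals.* Split the phrases with $y_w=2^{-e}/M$ into batches of $M$, of which at most one is incomplete. Each batch needs a dyadic interval of length $2^{-e}\le4k\varepsilon|X|$. There are at most $k$ incomplete batches for each $e$, so their intervals have total length at most $8k^2\varepsilon|X|$. For large $m$, the total length needed, including $D$, is therefore at most
$$|X|\bigl(1-t\sqrt\varepsilon+8k^2\varepsilon\bigr)\le|X|-8k\varepsilon|X| .$$
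By Lemma 6, all these intervals can be placed in $X$ after $D$. Cut the interval of each batch into $M$ equal parts, shrink each part by the factor $1-\varepsilon$, and give one to each phrase of the batch. This is an interval scheme, and the shrinking adds $O(\varepsilon)$ to the loss.

By Lemma 5 and $\theta<2.1(k+1)^2$, the redundancy multiplied by $m$ is at most
$$\frac{\theta}{8k^2\ln2}+O(\sqrt\varepsilon)\le\frac{2.1}{8\ln2}\Bigl(\frac32\Bigr)^2+O(\sqrt\varepsilon)<0.86+O(\sqrt\varepsilon).$$
This is less than $1$ for large $m$. ∎

## 8 Proof of Lemma 7

Put $K=k^{2/5}$ and $g=k^{3/5}$. Both are powers of two, and $gK=k$.

The plan is to measure each interval in cells, about $g$ to an interval, and to round the fractional part of its length to a fraction with a small denominator $D$. Intervals with the same fractional part are then laid side by side, so their endpoints take only $D$ different positions within a cell. Precision $1/K$ typically needs only $D\approx\sqrt K$, and this is the source of the saving.

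### 8.1 Small denominators

For each integer $j$, let $\gamma_j$ be a fraction of least denominator in $[j/K,(j+1)/K]$, chosen so that $\gamma_{j+K}=\gamma_j+1$. Let $D_j\le K$ be its denominator. The next estimate is due to Kruyswijk and Meijer [18]. We include a proof.

**Lemma 8.** $\sum_{j=0}^{K-1}D_j=O(K^{3/2})$.

*Proof.* Fix an integer $L\ge1$ and suppose $D_j>L$. By Dirichlet's theorem, the midpoint $(j+\frac12)/K$ is within $1/(bL)$ of a fraction $c/b\in[0,1]$ with $b\le L$. This fraction lies outside $[j/K,(j+1)/K]$, so $b<2K/L$.

For each such $b$ there are at most $2b$ fractions. Each is within $1/(bL)$ of at most $2K/(bL)+1\le4K/(bL)$ midpoints. Hence at most $16K^2/L^2$ indices have $D_j>L$, and
$$\sum_jD_j\le K+\sum_{L\ge1}\min\bigl(K,\,16K^2/L^2\bigr)=O(K^{3/2}).\qquad∎$$

### 8.2 The packing

Index $i$ has *scale* $e\ge0$ if $2^{-e-1}<q_i\le2^{-e}$. At this scale a *cell* has length $2^{-e}/g$. Let $x_i\in(g/2,g]$ be $q_i$ measured in cells, and put $j_i=\lfloor Kx_i\rfloor$. The *class* of $i$ is the pair $(e,\ j_i\bmod K)$. Note that
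$$x_i-2/K\le\gamma_{j_i-1}\le x_i\le\gamma_{j_i+1}\le x_i+2/K .\tag{6}$$

Divide $[0,1]$ into one interval per nonempty class, of length equal to the probability of the class. We tile each of these by the members of its class, calling each member either *regular* or *irregular*.

If a class has at most $3K$ members, give them their exact lengths $q_i$ and call them irregular. For a larger class $(e,j)$, measure lengths and positions in cells and work from left to right. The *surplus* is the total length given to the members placed so far, minus the sum of their $x_i$.

1. Place $K$ irregular members. Stretch them by a common factor, adding less than one cell in total, so that they end at an integer.
2. While at least $2K$ members remain, place a batch of regular members. If the surplus is nonnegative, give the next $D_{j-1}$ members the lengths $\gamma_{j_i-1}$. Otherwise give the next $D_{j+1}$ members the lengths $\gamma_{j_i+1}$.
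3. Between $K$ and $2K$ members remain. Call them irregular, and scale them by a common factor to fill the rest of the interval exactly.

The lengths within a batch are congruent modulo $1$, and their number equals their denominator. So every batch starts and ends at an integer.

By (6), a batch moves the surplus by at most $2$, downwards if it was nonnegative and upwards otherwise. So the surplus stays in $[-2,2]$. Any $K$ members have $\sum x_i\ge k/2$. Hence in all three steps member $i$ receives length $q_i(1+\delta_i)$ with $|\delta_i|\le4/k$. The lengths sum to $1$, so (4) shows that this tiling satisfies the bound in (a).

We also declare irregular every member of scale $e$ whose interval has a multiple of $k^32^{-e}$ in its interior. A class with $t$ members spans length at most $t2^{-e}$. So its number of irregular members is now at most
$$3K+1+t/k^3 .\tag{7}$$

### 8.3 Counting shapes

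**Regular members.** Let $I$ be the interval of a regular member of scale $e$. Its length is between $2$ and $2g$ cells. Let $\varphi_u([0,1])$ be the smallest dyadic interval containing $I$. It has length at most $k^32^{-e}$, so it is $2^l$ cells long for some $1\le l\le4\log k$. Its midpoint is at an integer position and, by minimality, lies in $I$.

The shape $\varphi_u^{-1}(I)$ is therefore determined by:

- the number $l$, with $O(\log k)$ choices;
- the residue $j'=j\pm1\bmod K$ used in its batch;
- the length of $I$, which is congruent to $\gamma_{j'}$ modulo $1$, with $O(g)$ choices;
- the distance from the left end of $I$ to the midpoint, which is a multiple of $1/D_{j'}$, with $O(gD_{j'})$ choices.

Let $\mathcal U_0$ consist of $[0,1]$ and all shapes described by such data. It does not depend on $(q_i)$. By Lemma 8,
$$|\mathcal U_0|=O(g^2K^{3/2}\log k)=O(k^{9/5}\log k).$$

**Irregular members.** The scales with $2^{-e}\ge k^{-3}$ have $O(K\log k)$ classes and at most $2k^3$ members. By (7), they have $O(K^2\log k)=O(k^{4/5}\log k)$ irregular members. These are the exceptional intervals of (b).

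By (7) again, the irregular members of all the remaining scales have total probability $O(K^2k^{-3})=O(k^{-2})$. Replace each of their intervals by a dyadic subinterval of at least a quarter of its length. This is a copy of $[0,1]$, and the replacements add $O(k^{-2})$ to the sum in (a).

Finally, shrink every interval, and every shape in $\mathcal U_0$, about its center by the factor $1-k^{-2}$. Call the resulting family $\mathcal U$. The intervals become pairwise disjoint subsets of $(0,1)$, copies remain copies, and the sum in (a) grows by $O(k^{-2})$. This proves Lemma 7. ∎

## 9 Conclusion and Directions for Further Work

Part 1 showed that the best redundancy that $m$ code tables can guarantee is exactly $1/m$, for every $m$ and every alphabet size. It also constructed a code meeting this guarantee in strongly polynomial time. Part 2 showed that requiring finite decoding delay does not change the answer once $m$ is large.

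Several questions remain. The first is whether finite-delay codes attain $1/m$ for every $m$. AIFV-$m$ codes cover $m\le5$ and Theorem 3 covers $m\ge m_0$, but our $m_0$ is very large.

The second concerns efficiency. The polynomial in $m$ in Theorem 2 has high degree, because of the number of iterations. We do not know whether an exact solution of $\Phi(\pi\otimes p)=\pi$ can be found in polynomial time.

The third is to find a cheapest backward instantaneous code for a given source. The method of [4] relies on each state being chosen independently of the others. Here the suffix condition couples all transitions that enter the same table, so that method does not directly apply.

Finally, the exponent $11/10$ that follows from Theorem 3(a) is unlikely to be best possible. The true order of the redundancy, uniformly over sources whose largest probability is bounded away from $1$, is open.
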